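\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{recoll}[thm]{Recollection}
\newtheorem{obs}[thm]{Observation}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\D}{\mathrm D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bX}{\mathbf X}
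\newcommand{\bY}{\mathbf Y}
\newcommand{\bS}{\mathbf S}
\newcommand{\dgSch}{\mathbf{dgSch}}
\newcommand{\dSch}{\mathbf{dSch}}
\newcommand{\kos}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}

\title{Derived schemes are dg-schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a field of characteristic zero, we prove that inverting the quasi-isomorphisms between quasi-compact semi-separated dg-schemes, in the sense of Ciocan-Fontanine and Kapranov, produces exactly the $\infty$-category of quasi-compact semi-separated derived schemes.

The main step is an embedding theorem: in characteristic zero, every quasi-compact derived algebraic stack with affine diagonal is affine over a classical stack of finite type. We obtain it from a gluing principle for nilpotent thickenings, analogous to one for trace-class maps.
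\end{abstract}

\tableofcontents

\setcounter{secnumdepth}{0}
\section{Introduction}

Derived schemes have been defined in two ways. In the older approach, suggested by Kontsevich \cite{Kon} and developed by Ciocan-Fontanine and Kapranov \cite{CK}, a \emph{dg-scheme} is an ordinary scheme $X^0$ carrying a quasi-coherent sheaf of commutative dg-algebras whose degree zero part is $\OO_{X^0}$. In the approach of To\"en--Vezzosi \cite{HAG} and Lurie \cite{SAG}, a \emph{derived scheme} is glued from affine pieces up to coherent homotopy.

Every dg-scheme $\bX$ determines a derived scheme $\Theta\bX$. The question of whether $\Theta$ becomes fully faithful once quasi-isomorphisms are inverted, and of what its image is, goes back to To\"en and Vezzosi; see \cite{TV} and \cite[\S3.1]{Toen}. The usual expectation is that dg-schemes are too strict. Indeed, $\Theta\bX$ comes with a closed immersion into the classical scheme $X^0$. A general derived scheme has such embeddings locally, but there is no apparent way to glue them.

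Our first result is that the two theories agree nevertheless. Recall that a scheme is \emph{semi-separated} if its diagonal is affine, for instance if it is separated.

\begin{thmx}\label{thmA}
Let $k$ be a field of characteristic zero. Let $\dgSch$ be the $1$-category of dg-schemes over $k$ for which $X^0$ is quasi-compact and semi-separated, and $\dSch$ the $\infty$-category of quasi-compact semi-separated derived $k$-schemes. Then $\Theta$ induces an equivalence of $\infty$-categories
\[\dgSch[\mathrm{qis}^{-1}]\simeq\dSch .\]
Moreover, every object of $\dSch$ which is almost of finite type comes from a dg-scheme with $X^0$ of finite type and with structure sheaf coherent in each degree.
\end{thmx}

Both essential surjectivity and full faithfulness follow from the existence of a global classical ambient space. We construct one for stacks as well.

\begin{thmx}\label{thmB}
Let $k$ be a noetherian ring and $X$ a quasi-compact derived algebraic stack over $k$ with affine diagonal. Suppose that $X$ is a derived scheme, or that $k$ is a $\Q$-algebra, or that $\OO_X$ is bounded. Then there is an affine morphism $X\to T$, where $T$ is a classical algebraic stack of finite type over $k$ with affine diagonal, and $T$ is a scheme if $X$ is a derived scheme.

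If the classical truncation $X_0$ is of finite type, one can take $X\to T$ to be a closed immersion, with $X_0\subset T$ defined by a nilpotent ideal.
\end{thmx}

In the first two cases, no condition is placed on the higher homotopy sheaves of $\OO_X$. Properties which ascend along affine morphisms therefore pass from classical stacks of finite type to arbitrary derived ones. Here is a sample.

\begin{corx}\label{corC}
Let $X$ be a quasi-compact derived algebraic stack with affine diagonal over a field of characteristic zero. Then its category $\D(X)$ of quasi-coherent complexes is rigid, and $X$ is $1$-affine. If $T$ is as in Theorem~\ref{thmB} and $\D(T)$ is compactly generated, then so is $\D(X)$.
\end{corx}

One step of the method, gluing by composition, echoes Ramzi's work on locally rigid categories \cite{Ram}. There, dualizable objects, which may be scarce, are replaced by trace-class maps. Being trace-class requires a witness, and local witnesses need not glue. Ramzi's remedy is that the discrepancy between witnesses disappears after composing with a further map of the same kind. He uses this to show that a composite of two locally compact maps is atomic when the unit is $\omega_1$-compact \cite[\S4.1]{Ram}, and again to form pullbacks of rigid categories \cite[\S4.3]{Ram}.

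For us the scarce objects are smooth ambient spaces, into which maps extend locally along nilpotent immersions. They need not exist even when $X_0=\mathbb P^3$ (Example~\ref{ex:P3}). We replace them by \emph{maps} $T\to T'$ of classical stacks, after which a given local extension problem acquires a solution. The failure of local solutions to glue is a new extension problem, so we compose with another such map. The number of compositions needed is bounded in terms of a covering or of cohomological dimension, regardless of the length of the Postnikov tower of $X$. This bound is why the result is an algebraic stack and not a formal one.

\subsection{Prerequisites}
We assume familiarity with derived algebraic stacks and their cotangent complexes, and collect what we need in Recollection~\ref{rec:def}. The other main inputs are noetherian approximation for classical schemes and stacks, the finiteness of cohomological dimension in characteristic zero, and Cisinski's approximation theorem. Each is stated where it is used.

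\subsection{Outline}
Section~\ref{sec:prelim} contains the preliminaries. In Section~\ref{sec:thick} we introduce extension problems, and solve them first on affine schemes and then for finite Postnikov towers. Section~\ref{sec:trace} uses telescopes of locally trace-class maps to construct augmentations of certain commutative algebras. Section~\ref{sec:embed} combines these results to prove Theorem~\ref{thmB} and Corollary~\ref{corC}. We deduce Theorem~\ref{thmA} in Section~\ref{sec:dg}. A reader interested only in schemes can skip Section~\ref{sec:trace}.

\subsection{Relation to other work}
For affine schemes, Theorem~\ref{thmA} is the standard comparison between commutative dg-algebras and $\mathbb E_\infty$-algebras. Pridham \cite{Pri} described all derived schemes by presheaves of dg-algebras of which only the homology is quasi-coherent, thereby dispensing with the ambient scheme; see also \cite{EP}. To the best of my knowledge, dg-scheme models were previously known only in situations where an ambient scheme is at hand, such as the quasi-affine and quasi-projective ones. Annala \cite{Ann} showed that a derived scheme with projective truncation need not be quasi-projective. The analogue of Theorem~\ref{thmA} for smooth manifolds is due to Carchedi \cite{Car}.

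Some of our ingredients have antecedents outside \cite{Ram}. Lemma~\ref{lm:AR} is a form of the known fact that formal completions of classical noetherian schemes are classical \cite{GRind}. Lemma~\ref{lm:ext} extends the classical bound on the projective dimension of a countably presented flat module. Proposition~\ref{prop:aug} is a multiplicative form of Mathew's descendability \cite{Mat}, of the kind studied by Antieau and Stefanich \cite{AS}. Lemma~\ref{lm:Tate} is Tate's construction, used as in \cite{CK}.

For stacks almost of finite type with bounded structure sheaf, the first two assertions of Corollary~\ref{corC} are due to Drinfeld--Gaitsgory \cite{DG} and Gaitsgory \cite{Gai}; see \cite{Ste1,Ste2} for further results of Stefanich. These two assertions can also be approached through descendability, and I include them as illustrations.

\subsection{Conventions and notations}
\begin{itemize}
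\item We work over a noetherian ring $k$. Rings are animated $k$-algebras unless they are called discrete. Over $\Q$ we identify them with connective $\mathbb E_\infty$-algebras.
\item A \emph{stack} is a quasi-compact derived algebraic stack over $k$ with affine diagonal. Thus every map from an affine derived scheme to a stack is affine. A \emph{chart} is a smooth surjection from an affine derived scheme.
\item We write $X_n$ for the $n$th Postnikov truncation of $X$, and $L_X$ for the cotangent complex over $k$. A map of stacks is affine, or a closed immersion, exactly when its classical truncation is.
\item Gradings are homological, $\map$ denotes mapping spectra, and $\Ext^i=\pi_{-i}\map$. A \emph{quasi-coherent sheaf} on $X$ is an object of the heart of $\D(X)$.
\end{itemize}

\setcounter{secnumdepth}{3}
\section{Preliminaries: deformation theory}\label{sec:prelim}

We begin by naming the spaces into which we want to embed.

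\begin{defn}
An \emph{ambient stack} is a classical stack of finite type over $k$. A \emph{thickening} is a closed immersion $T\to T'$ of ambient stacks defined by a nilpotent ideal.
\end{defn}

Thickenings compose, and a thickening of a scheme is a scheme. The following facts are standard; see \cite[\S\S1.4, 2.2]{HAG}, \cite[Chapter 17]{SAG} and \cite[Vol.~II, Chapter 1]{GR}, as well as \cite{Aok,Pri} for deformations of stacks.

\begin{recoll}\label{rec:def}
Let $Y$ be a stack.
\begin{enumerate}
\item[(D1)] Let $Z\to Z'$ be the square-zero extension of stacks classified by $L_Z\to M[1]$, with $M$ connective. A map $g:Z\to Y$ extends to $Z'$ if and only if the composite $g^*L_Y\to L_Z\to M[1]$ is null. For a stack $X$ and $n\geq1$, the map $X_{n-1}\to X_n$ is a square-zero extension by $(\pi_n\OO_X)[n]$.
\item[(D2)] If $T$ is ambient and $M$ is a coherent sheaf on $T$, every map $L_T\to M[1]$ classifies a square-zero extension $T\to T'$, which is a thickening.
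\item[(D3)] If $A\to A'$ is a map of rings with $1$-connective fiber and $B\to A'$ is arbitrary, then $Y(B\times_{A'}A)\simeq Y(B)\times_{Y(A')}Y(A)$.
\item[(D4)] If $V\to Y$ is smooth and affine, and $\Spec A\to Y$ is a map, then every lift of $\Spec\pi_0A\to Y$ to $V$ extends to a lift of $\Spec A\to Y$.
\item[(D5)] Let $Z\to Z'$ be a thickening, or the inclusion $X_0\to X$ of a classical truncation. Every smooth map from an affine scheme to $Z$ is the base change of a smooth map from an affine derived scheme to $Z'$.
\end{enumerate}
The last three are proved one square-zero extension at a time, followed by a passage to the limit. In (D4) and (D5), the obstructions lie in positive $\Ext$ groups out of a projective module over an affine scheme, and hence vanish.
\end{recoll}

The next lemma is our source of discrete rings mapping \emph{into} a given ring.

\begin{lm}\label{lm:AR}
Let $P$ be a discrete noetherian ring, $A$ a $P$-algebra, and $I\subset P$ an ideal whose image in $\pi_0A$ is zero. Then $P\to A$ factors through the discrete ring $P/I^N$ for some $N$.
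\end{lm}

\begin{proof}
Write $I=(f_1,\dots,f_r)$. It suffices to factor through some $P/(f_1^{N_1},\dots,f_r^{N_r})$. Treating the generators in turn, and replacing $P$ by its quotient each time, we may assume that $I=(f)$.

For a $P$-algebra $B$, put $B\kos f=B\otimes_{\mathbb Z[t]}\mathbb Z$, where $t$ maps to $f$ and to $0$. Its underlying module is the cone of $f:B\to B$. Maps of $B$-algebras out of $B\kos f$ correspond to paths from $f$ to $0$ in the target. We may therefore assume that $A=P\kos f$.

Let $J\subset P$ be the ideal of $f$-power torsion, and choose $c\geq1$ with $f^cJ=0$. Put $\bar P=P/J$ and $Q=\bar P/f^c$. Since $J\cap(f^c)=0$, we have $P=P/f^c\times_Q\bar P$. This is a homotopy pullback because the maps are surjective. Hence
\[P\kos f\simeq (P/f^c)\kos f\times_{Q\kos f}\bar P\kos f .\]
As $f$ is a nonzerodivisor in $\bar P$, we have $\bar P\kos f^j=\bar P/f^j$ for all $j$. Consider the two maps of $\bar P$-algebras
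\[\bar P/f^{c+1}\to\bar P\kos f\to Q\kos f,\qquad \bar P/f^{c+1}\to Q\to Q\kos f .\]
They correspond to two paths from $f^{c+1}$ to $0$ in the cone of $f:Q\to Q$. These are represented by the degree one elements $f^c$ and $0$, which are equal in $Q$. So the two maps are homotopic, and we obtain a map of $P$-algebras
\[P/f^c\times_Q\bar P/f^{c+1}\longrightarrow P\kos f .\]
Its source is discrete, and $f^{c+1}$ vanishes there.
\end{proof}

\section{Thickenings and extension problems}\label{sec:thick}

Here we turn the extension property of smooth spaces into a property of maps, and give a first instance of gluing by composition.

\begin{defn}
Let $T$ be ambient. An \emph{extension problem} over $T$ is a diagram of stacks $X\leftarrow Z\to T$. A thickening $T\to T'$ \emph{solves} it if the composite $Z\to T'$ extends to $X$.

A thickening $T\to T'$ \emph{kills} a map $o:L_T\to N$ in $\D(T)$ if the composite $L_{T'}|_T\to L_T\to N$ is null.
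\end{defn}

\begin{obs}
Both properties persist under composition with a further thickening. Conversely, along $\iota:T\to T'$ an extension problem over $T$ induces one over $T'$, and $o$ induces a map $L_{T'}\to\iota_*N$. If $T'\to T''$ solves the induced problem, or kills the induced map, then $T\to T''$ does the same for the original one.
\end{obs}

An object is dualizable when its identity is trace-class. Likewise, $T$ is smooth when its identity solves all problems in which $Z\to X$ is a nilpotent immersion of affine schemes. The dictionary we have in mind is the following.
\begin{center}
\begin{tabular}{|c|c|}
\hline
Monoidal categories & Ambient stacks\\
\hline\hline
Dualizable object & Smooth stack\\
\hline
Trace-class map & Thickening solving a problem\\
\hline
Trace-class witness & Extension\\
\hline
Locally trace-class map & Thickening solving it on a chart\\
\hline
\end{tabular}
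\end{center}

\subsection{Affine problems}

\begin{lm}\label{lm:degone}
Let $T$ be ambient and $M$ a quasi-coherent sheaf on $T$. Every map $L_T\to M[1]$ is killed by a thickening.
\end{lm}

\begin{proof}
The sheaf $M$ is the filtered union of its coherent subsheaves \cite[Proposition 15.4]{LMB}. As $L_T$ is almost perfect and $T$ is quasi-compact and quasi-separated, the map factors through $M'[1]$ for a coherent $M'\subset M$. Let $T\to T'$ be the resulting thickening (D2). The map $T\to T'$ extends to the identity of $T'$, so $L_{T'}|_T\to M'[1]$ is null by (D1).
\end{proof}

\begin{prop}\label{prop:local}
Consider an extension problem $\Spec A\leftarrow\Spec A'\to T$. Assume that the fiber of $A\to A'$ is $1$-connective, and that $\Spec A'\to T$ factors through $\Spec P$ for a discrete finitely generated $k$-algebra $P$. Then some thickening solves the problem.
\end{prop}

\begin{proof}
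Put $C=P\times_{A'}A$. The fiber of $C\to P$ is $1$-connective, so $\pi_0C=P$. Choose a map $k[x_1,\dots,x_s]\to C$ which is surjective on $\pi_0$, with kernel $I$ there. By Lemma~\ref{lm:AR}, it factors through $R=k[x_1,\dots,x_s]/I^N$ for some $N\geq 1$. We obtain a commutative square
\[\begin{array}{ccc}
\Spec A'&\longrightarrow&\Spec P\\
\downarrow&&\downarrow\\
\Spec A&\longrightarrow&\Spec R.
\end{array}\]
It now suffices to solve the classical problem $\Spec R\leftarrow\Spec P\xrightarrow{h}T$.

The surjection $R\to P$ is a finite composite of square-zero extensions of discrete rings. Since thickenings compose, we may assume that it is a single one, with ideal $M$. By (D1) and adjunction, the obstruction is a map $L_T\to h_*M[1]$. As $h$ is affine, $h_*M$ is a quasi-coherent sheaf, and Lemma~\ref{lm:degone} applies.
\end{proof}

Note that the problem is affine, but the thickening which solves it is a thickening of all of $T$.

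\subsection{Truncated problems}

Killing a class on a chart does not kill it globally. It does lower its degree, so that a composite of sufficiently many such thickenings will.

\begin{prop}\label{prop:kill}
Let $T$ be ambient, $M$ a quasi-coherent sheaf on $T$, and $i\geq1$. Every map $o:L_T\to M[i]$ is killed by a thickening.
\end{prop}

\begin{proof}
We induct on $i$, for all $T$ and $M$ at once. The case $i=1$ is Lemma~\ref{lm:degone}, so let $i\geq2$.

Choose a chart $q:V=\Spec P\to T$. Since $L_{V/T}$ is a projective $P$-module, $q^*o$ extends along $q^*L_T\to L_V$ to a map $L_V\to q^*M[i]$. This classifies a square-zero extension $A\to P$ whose fiber $q^*M[i-1]$ is $1$-connective. By Proposition~\ref{prop:local}, some thickening $\iota:T\to T'$ solves $\Spec A\leftarrow V\to T$. By (D1), the composite $o':\iota^*L_{T'}\to L_T\to M[i]$ therefore satisfies $q^*o'\simeq0$.

As $q$ is affine and faithfully flat, there is an exact sequence of quasi-coherent sheaves
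\[0\to M\to q_*q^*M\to N\to0 .\]
The composite of $o'$ with $M[i]\to q_*q^*M[i]$ is null, so $o'$ lifts to $N[i-1]$. By induction, some thickening $T'\to T''$ kills the adjoint map $L_{T'}\to\iota_*N[i-1]$. Then $T\to T''$ kills $o$.
\end{proof}

\begin{cor}\label{cor:trunc}
Let $X$ be a stack and $g:X_0\to T$ an affine map to an ambient stack. For every $n$, some thickening solves $X_n\leftarrow X_0\to T$.
\end{cor}

\begin{proof}
After replacing $T$ by a thickening, which leaves $g$ affine, we may assume inductively that $g$ extends to $X_{n-1}$. The obstruction to extending further is a map $L_T\to g_*(\pi_n\OO_X)[n+1]$. Apply Proposition~\ref{prop:kill}.
\end{proof}

Letting $n$ tend to infinity here would only produce a formal stack. In Section~\ref{sec:embed} we will instead use the corollary for a single $n$, and treat all remaining homotopy sheaves together.

\section{Trace-class telescopes and augmentations}\label{sec:trace}

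This section supplies the bound which, for stacks, tells us when we may stop composing. A flat sheaf on a stack need not be a filtered colimit of vector bundles. If it is countably generated, it is still a telescope of maps which are locally trace-class, and this is enough for the following.

\begin{lm}\label{lm:ext}
Let $T$ be ambient, and suppose that $H^j(T,M)=0$ for all $j>d$ and all quasi-coherent sheaves $M$. Let $E$ be a flat quasi-coherent sheaf which is countably generated on a chart. Then $\Ext^j(E,M)=0$ for all $j>d+1$ and all quasi-coherent sheaves $M$.
\end{lm}

\begin{proof}
Let $q$ be the chart. Each of countably many generators of $q^*E$ lies in the pullback of a coherent subsheaf of $E$. So $E$ is the union of a sequence $E_0\subset E_1\subset\cdots$ of coherent subsheaves. By Lazard's theorem, $q^*E_n\to q^*E$ factors through a finite free module, whose image lies in some $q^*E_{n'}$. After passing to a subsequence, each $q^*E_n\to q^*E_{n+1}$ thus factors through a finite free module.

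It follows that the transition maps of the tower $\mathcal Ext^b(E_n,M)$ vanish for $b>0$. Let $G_n$ be the cofiber of $\mathcal Hom(E_n,M)\to R\mathcal Hom(E_n,M)$. The group $H^j(T,G_n)$ has a filtration whose graded pieces are subquotients of $H^{j-b}(T,\mathcal Ext^b(E_n,M))$ for $1\leq b\leq j$. Hence any composite of $j$ transition maps vanishes on it, and $\lim_nR\Gamma(T,G_n)=0$. Therefore
\[\map(E,M)\simeq\lim_nR\Gamma(T,R\mathcal Hom(E_n,M))\simeq\lim_nR\Gamma(T,\mathcal Hom(E_n,M)).\]
This is a sequential limit of $(-d)$-connective spectra, so it is $(-d-1)$-connective.
\end{proof}

For a commutative algebra $B$ in $\D(X)$, we write $I(B)=\fib(\OO_X\to B)$. In the next statement, algebras are $\mathbb E_\infty$-algebras and need not be connective.

\begin{prop}\label{prop:aug}
Let $X$ be a stack over $\Q$, let $F\in\D(X)$, and let $n>e\geq1$ be integers. Suppose that $\map(F^{\otimes i},\OO_X)$ is $(-e)$-connective for all $i\geq0$. Then every commutative algebra $C$ in $\D(X)$ with $I(C)\simeq F^{\otimes n}[-n]$ admits a map of commutative algebras $C\to\OO_X$.
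\end{prop}

\begin{proof}
Write $\OO=\OO_X$. For an integer $a$, let $\PP_a\subset\D(X)$ be the smallest full subcategory which
\begin{itemize}
\item contains $F^{\otimes i}[b]$ for $i\geq0$ and $b\leq a$;
\item is closed under retracts;
\item contains the colimit of any sequence $0\to E_0\to E_1\to\cdots$ whose successive cofibers it contains.
\end{itemize}
In particular, $\PP_a$ is closed under extensions. We have $\PP_a\subset\PP_{a+1}=\PP_a[1]$ and $\PP_a\otimes\PP_b\subset\PP_{a+b}$. Over $\Q$, symmetric powers are retracts of tensor powers, so $\Sym^i$ carries $\PP_a$ into $\PP_{ia}$.

For $E\in\PP_a$, the spectrum $\map(E,\OO)$ is $(-a-e)$-connective. Indeed, this holds for the generators and passes to retracts. It passes to the allowed colimits because a tower starting from $0$ with $c$-connective fibers has a $c$-connective limit: its transition maps are surjective on $\pi_c$. As $n>e$, we conclude that
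\begin{equation}\label{eq:null}
\text{every map from an object of $\PP_{-n}$ to $\OO$ is null.}
\end{equation}

We now build $C$ out of cells in $\PP_{-n}$. Start from $R_0=\OO$. Given an algebra map $\varphi_r:R_r\to C$, put
\[K_r=\fib(\varphi_r),\qquad R_{r+1}=R_r\otimes_{\Sym K_r}\OO ,\]
where $\Sym K_r\to\OO$ is induced by the zero map. Thus an algebra map out of $R_{r+1}$ is an algebra map out of $R_r$ together with a nullhomotopy of its restriction to $K_r$. The tautological nullhomotopy defines $\varphi_{r+1}$.

Placing $K_r$ in filtration degree one gives $R_{r+1}$ an exhaustive increasing filtration with
\[\mathrm{gr}_i=R_r\otimes\Sym^i(K_r[1]),\qquad \mathrm{Fil}_1=\cofib(R_r\otimes K_r\to R_r).\]
The map of modules
\[\sigma_r:C=\cofib(K_r\to R_r)\to\mathrm{Fil}_1\to R_{r+1}\]
is a section of $\varphi_{r+1}$. Hence $K_{r+1}\to R_{r+1}$ is split injective, and $K_{r+1}\simeq\cofib(\sigma_r)$. Since $K_r\to R_{r+1}$ is null, so is $K_r\to K_{r+1}$. Therefore $\colim_rR_r\simeq C$.

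We claim that $K_r\in\PP_{-n}$ for all $r$. This is the hypothesis on $C$ when $r=0$, so assume it for some $r$. The object $\bar R_r=\cofib(\OO\to R_r)$ is an extension of $K_0[1]$ by $K_r$. So $\bar R_r\in\PP_{1-n}$ and $R_r\in\PP_0$. Now $\cofib(\sigma_r)$ has an exhaustive filtration with graded pieces
\[\bar R_r\otimes K_r[1]\qquad\text{and}\qquad R_r\otimes\Sym^i(K_r[1])\quad(i\geq2).\]
These lie in $\PP_{2-2n}$, which is contained in $\PP_{-n}$ because $n\geq2$. The claim follows.

By \eqref{eq:null}, every algebra map $R_r\to\OO$ extends to $R_{r+1}$. Starting from the identity of $R_0$ and passing to the colimit, we obtain $C\to\OO$.
\end{proof}

\section{The embedding theorem}\label{sec:embed}

We can now prove the main result, which is the following more precise form of Theorem~\ref{thmB}.

\begin{thm}\label{thm:main}
Let $X$ be a stack and $g:X_0\to T$ an affine map to an ambient stack. Assume one of the following:
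\begin{enumerate}
\item $T$ is a scheme;
\item $k$ is a $\Q$-algebra;
\item $\OO_X$ is bounded.
\end{enumerate}
Then some thickening solves $X\leftarrow X_0\to T$.
\end{thm}

The third case is Corollary~\ref{cor:trunc}. The other two rest on a construction which keeps track of a local solution and of its failure to glue.

\subsection{Joins}

For algebras $B,B'$ on $X$, define their \emph{join} by $B*B'=B\times_{B\otimes B'}B'$. The fiber of $\OO_X\to B*B'$ is the total fiber of the tensor product of the two unit maps, so that
\begin{equation}\label{eq:join}
I(B*B')\simeq I(B)\otimes I(B').
\end{equation}

\begin{cons}\label{cons:join}
Let $g:X_0\to T$ be affine with $T$ ambient, and let $q_j:V_j\to T$, for $1\leq j\leq n$, be smooth maps from affine schemes. Each $X_0\times_TV_j$ is an affine scheme, smooth over $X_0$. By (D5), it extends to a smooth map $p_j:U_j\to X$ with $U_j$ affine. Put
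\[A_j=p_{j*}\OO_{U_j},\qquad B_0=\tau_{\leq n}\OO_X,\qquad B_j=B_{j-1}*A_j .\]
The object $I(B_0)$ is $(n+1)$-connective and each $I(A_j)$ is $(-1)$-connective. By \eqref{eq:join}, $I(B_j)$ is $1$-connective for all $j\leq n$. In particular, $A_j\to B_{j-1}\otimes A_j$ has $1$-connective fiber, so the joins can be formed in animated algebras and agree with the fiber products of the underlying modules.

Let $Z_j=\Spec_XB_j$. We have maps
\[X_n=Z_0\to Z_1\to\cdots\to Z_n\to X,\]
all of which are isomorphisms on classical truncations.
\end{cons}

\begin{prop}\label{prop:join}
In this situation, some thickening solves $Z_n\leftarrow X_0\to T$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:trunc}, $g$ extends to $Z_0$ after a thickening. Suppose that we have a thickening $T\to T'$ and an extension $Z_{j-1}\to T'$, with $j\leq n$. Put $W=Z_{j-1}\times_XU_j$ and consider the problem
\[U_j\leftarrow W\to T' .\]
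Both $U_j$ and $W$ are affine. The fiber of the corresponding ring map is $p_j^*I(B_{j-1})$, which is $1$-connective.

By (D5), $V_j\to T$ extends to a smooth map $V_j'\to T'$ from an affine scheme, necessarily classical and of finite type. The classical truncation of $W$ is $X_0\times_TV_j$, and its map to $T'$ lifts to $V_j\subset V_j'$. By (D4), the map $W\to T'$ factors through $V_j'$. Thus Proposition~\ref{prop:local} gives a thickening $T'\to T''$ and a map $U_j\to T''$ which agrees with $Z_{j-1}\to T''$ on $W$.

It remains to see that these two maps glue to $Z_j$. After base change along a smooth map from an affine derived scheme to $X$, the square formed by $W$, $U_j$, $Z_{j-1}$ and $Z_j$ becomes the spectrum of a pullback square of rings as in (D3). Apply this to the terms of the \v Cech nerve of a chart of $X$, which are all affine, and take the limit. We find
\[\mathrm{Map}(Z_j,T'')\simeq\mathrm{Map}(Z_{j-1},T'')\times_{\mathrm{Map}(W,T'')}\mathrm{Map}(U_j,T''),\]
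which completes the inductive step.
\end{proof}

\subsection{For schemes}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $T$ is a scheme]
Take for $V_1,\dots,V_n$ an affine open cover of $T$, and for $U_1,\dots,U_n$ the corresponding open cover of $X$. The object $I(A_j)$ vanishes on $U_j$, so $I(B_n)=0$ by \eqref{eq:join}. Thus $Z_n=X$, and Proposition~\ref{prop:join} is the desired statement.
\end{proof}

\subsection{In characteristic zero}

With smooth charts in place of open subsets, $Z_n\to X$ need not become an equivalence. It does acquire a section.

\begin{proof}[Proof of Theorem~\ref{thm:main} when $k$ is a $\Q$-algebra]
A classical quasi-compact quasi-separated stack over $\Q$ with affine stabilizers has finite cohomological dimension \cite[Theorem 1.4.2]{DG}, \cite[Theorem 2.1]{HR}. Let $d\geq0$ bound that of $T$, and put $n=d+2$. Perform Construction~\ref{cons:join} with all $q_j$ equal to one chart $q:V\to T$, and all $A_j$ equal to one algebra $A$.

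Let $F=\cofib(\OO_X\to A)$ and $F_T=\coker(\OO_T\to q_*\OO_V)$. As $q$ is affine, faithfully flat and of finite type, $F_T$ is flat and countably generated on a chart. The same is then true of its tensor powers. By base change, $F|_{X_0}\simeq g^*F_T$.

The Postnikov tower of $\OO_X$ now exhibits $\map(F^{\otimes i},\OO_X)$ as the limit of a tower with fibers
\[\map\big(F_T^{\otimes i},\,g_*\pi_r\OO_X\big)[r],\qquad r\geq0 .\]
By Lemma~\ref{lm:ext}, these are $(r-d-1)$-connective. So $\map(F^{\otimes i},\OO_X)$ is $(-d-1)$-connective for all $i\geq 0$.

Define $\mathbb E_\infty$-algebras in $\D(X)$ by $C_0=0$ and $C_j=C_{j-1}*A$. By \eqref{eq:join}, $I(C_n)\simeq F^{\otimes n}[-n]$. Proposition~\ref{prop:aug}, with $e=d+1$, gives an algebra map $C_n\to\OO_X$. By functoriality of the join, the map $B_0\to0$ induces an algebra map $B_n\to C_n$. The composite $B_n\to\OO_X$ is a map of connective algebras, and so defines a section $s:X\to Z_n$.

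On classical truncations, $s$ is inverse to the isomorphism induced by $Z_n\to X$. Composing $s$ with the map $Z_n\to T'$ from Proposition~\ref{prop:join} therefore gives an extension of $g$.
\end{proof}

\subsection{Consequences and examples}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $X_0$ is of finite type, apply Theorem~\ref{thm:main} to the identity of $X_0$. The resulting map $X\to T'$ is a closed immersion, since its truncation is.

In general we use classical noetherian approximation. A classical quasi-compact stack with affine diagonal is affine over a stack of finite type over $\mathbb Z$ with affine diagonal, which may be taken to be a scheme if the source is one. See \cite[Appendix C]{TT} for schemes, and \cite[Theorem A]{Ryd2} with \cite[Theorems C and D]{Ryd1} for stacks. Base change of the target to $k$, in the classical sense, gives an affine map $g:X_0\to T$ with $T$ ambient. Theorem~\ref{thm:main} extends it to $X\to T'$, which is affine since its truncation is.
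\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Let $f:X\to T$ be as in Theorem~\ref{thmB}, so that $\D(X)$ is the category of $f_*\OO_X$-modules in $\D(T)$. The category $\D(T)$ is dualizable with compact unit \cite{DG}. Since $T$ has affine diagonal, it is therefore rigid \cite[Vol.~I, Chapter 3, \S3.4]{GR}. Modules over a commutative algebra in a rigid category again form a rigid category \cite[\S4.2]{Ram}.

By \cite[Theorem 2.2.6]{Gai}, ambient stacks over a field of characteristic zero are $1$-affine, and a stack affine over a $1$-affine stack is $1$-affine \cite[\S3.2]{Gai}. Finally, $f_*$ is conservative and preserves colimits, so $f^*$ carries compact generators to compact generators.
\end{proof}

Our first example, a variant of those in \cite{Ann}, shows that singular ambient schemes cannot be avoided.

\begin{ex}\label{ex:P3}
Let $k$ be a field of characteristic zero. Let $X$ be the square-zero extension of $\mathbb P^3$ by $\omega[1]$ classified by a nonzero element $\alpha\in\Ext^2(\Omega^1,\omega)\cong H^1(\Omega^1)^\vee$. The obstruction to extending $\OO(r)$ to $X$ is $\alpha\circ c_1(\OO(r))\in H^3(\omega)$. It is nonzero for $r\neq0$ by Serre duality.

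Suppose that $X$ were closed in a smooth semi-separated scheme. The complement of an affine open subset meeting $\mathbb P^3$ would be, on the relevant component, a Cartier divisor meeting $\mathbb P^3$ without containing it. So some $\OO(r)$ with $r>0$ would extend to $X$, a contradiction. By Theorem~\ref{thmB}, $X$ is nonetheless closed in a thickening of $\mathbb P^3$, which cannot be projective.
\end{ex}

The second shows that some hypothesis on the diagonal is needed for stacks.

\begin{ex}
Let $E$ be an elliptic curve over a field of characteristic zero. The algebraic stack $X_0=\mathbb A^1\times BE$ does not have affine diagonal. Its quasi-coherent sheaves are pulled back from $\mathbb A^1$ and have vanishing $H^1$, whereas there is a nonzero class $\alpha\in H^2(X_0,\OO)$; see \cite[\S1]{HR}. Let $X$ be the square-zero extension by $\OO[1]$ classified by
\[L_{X_0}\to\OO\,dx\xrightarrow{\alpha}\OO[2],\]
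where $x$ is the coordinate on $\mathbb A^1$. The function $x$ extends to every classical nilpotent thickening of $X_0$, because the obstructions lie in $H^1$. It does not extend to $X$, because there the obstruction is $\alpha$. So the inclusion of $X_0$ into such a thickening never extends to $X$.
\end{ex}

\section{Comparison with dg-schemes}\label{sec:dg}

From now on, $k$ is a field of characteristic zero. We deduce Theorem~\ref{thmA} by showing that dg-schemes model fiber products and affine morphisms correctly.

\begin{defn}[\cite{CK}]
A \emph{dg-scheme} $\bX$ is a $k$-scheme $X^0$ with a sheaf $\OO_\bX$ of commutative dg-$k$-algebras in degrees $\geq0$, whose degree zero part is $\OO_{X^0}$ and whose terms are quasi-coherent. Morphisms are morphisms of dg-ringed spaces which are morphisms of schemes in degree zero.

A morphism is a \emph{quasi-isomorphism} if it induces an isomorphism on the closed subschemes $\Spec H_0(\OO_\bX)\subset X^0$ and on all homology sheaves.
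\end{defn}

The derived scheme $\Theta\bX$ is the relative spectrum over $X^0$ of the connective algebra represented by $\OO_\bX$. A morphism is a quasi-isomorphism if and only if $\Theta$ inverts it.

By an \emph{$\bS$-algebra}, for a dg-scheme $\bS$, we mean a sheaf $\A$ of commutative dg-$\OO_\bS$-algebras on $S^0$, in degrees $\geq0$ and with quasi-coherent terms. It defines a dg-scheme $\Spec_\bS\A$ over $\bS$, with underlying scheme $\Spec_{S^0}\A_0$. Every morphism to $\bS$ which is affine on underlying schemes is of this form. If $\bS$ lies in $\dgSch$, so does $\Spec_\bS\A$.

We will apply the following special case of Cisinski's approximation theorem. Localizations are formed in a larger universe.

\begin{thm}[{\cite[\S7.6]{Cis}}]\label{thm:cis}
Let $\mathbf C$ be a category of fibrant objects and $\mathbf D$ an $\infty$-category with finite limits. Let $\Theta:\mathbf C\to\mathbf D$ preserve the terminal object and pullbacks along fibrations. Assume that:
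\begin{enumerate}
\item a map in $\mathbf C$ is a weak equivalence if and only if $\Theta$ inverts it;
\item for every $y\in\mathbf C$, the functor $\mathbf C_{/y}\to\mathbf D_{/\Theta y}$ is essentially surjective.
\end{enumerate}
Then $\Theta$ exhibits $\mathbf D$ as the localization of $\mathbf C$ at the weak equivalences.
\end{thm}

\subsection{Flat morphisms}

Recall that a dg-module is \emph{K-flat} if tensoring with it preserves acyclic modules.

\begin{defn}
A morphism $f:\bX\to\bY$ is \emph{flat} if $\OO_\bX(U)$ is K-flat over $\OO_\bY(V)$ for all affine opens $V\subset Y^0$ and $U\subset f^{-1}(V)$.
\end{defn}

Since acyclicity is Zariski local, it is enough to check this on a family of pairs $(U,V)$ for which the $U$ cover $X^0$.

\begin{lm}\label{lm:Tate}
Let $\bS\in\dgSch$ and let $\A$ be an $\bS$-algebra.
\begin{enumerate}
\item There is a quasi-isomorphism of $\bS$-algebras $\C\to\A$ with $\Spec_\bS\C\to\bS$ flat.
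\item Suppose that $\bS=S$ is a classical scheme of finite type, that the sheaves $H_i(\A)$ are coherent, and that $\OO_S\to H_0(\A)$ is surjective. Then there is a quasi-isomorphism of $S$-algebras $\C\to\A$ with $\C_0=\OO_S$ and all $\C_i$ coherent.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\varphi:\C\to\A$ be a map of $\bS$-algebras whose cone has no homology in degrees $<n$. The $n$-cycles of the cone form the quasi-coherent sheaf
\[\mathcal Z=\{(c,a)\in\C_{n-1}\oplus\A_n : dc=0,\ \varphi(c)=da\}.\]
Let $E\to\mathcal Z$ be a map of quasi-coherent sheaves which is surjective onto $H_n$ of the cone. Its two components define a differential on the free graded-commutative extension $\C'=\C\otimes_{\OO_{S^0}}\Sym(E[n])$, and a map $\C'\to\A$. Here tensor products and symmetric powers are underived. The cone of $\C'\to\A$ has no homology in degrees $\leq n$. We start from $\OO_\bS$, iterate, and take the union.

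For the first part, begin at $n=0$ and choose each $E$ to be flat. This is possible because every quasi-coherent sheaf on a quasi-compact semi-separated scheme is a quotient of a flat one \cite[Lemma A.1]{EfP}. Then $\C'$ has a degreewise split exhaustive filtration with graded pieces $\C\otimes\Sym^i(E[n])$, so on affine opens it is K-flat over $\C$. The union is thus K-flat over $\OO_\bS$ on affine opens.

For the second part, begin at $n=1$. The homology of the cone is coherent at every stage, so we may choose $E$ to be a coherent subsheaf of $\mathcal Z$. Each degree is modified at only finitely many stages, and remains coherent.
\end{proof}

\begin{prop}\label{prop:cfo}
With quasi-isomorphisms as weak equivalences and flat morphisms as fibrations, $\dgSch$ is a category of fibrant objects. The functor $\Theta:\dgSch\to\dSch$ preserves the terminal object and pullbacks along fibrations.
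\end{prop}

\begin{proof}
Fiber products in $\dgSch$ exist and are given locally by tensor products of dg-algebras. Flat morphisms include the isomorphisms and are stable under composition and base change. Every morphism to $\Spec k$ is flat.

For a K-flat algebra, ordinary and derived tensor products agree. So $\Theta$ preserves pullbacks along flat morphisms. As the quasi-isomorphisms are exactly the maps inverted by $\Theta$, they satisfy two-out-of-three, and flat quasi-isomorphisms are stable under base change.

It remains to factor a morphism $\bX\to\bY$. Put $\bS=X^0\times\bY$, viewing $X^0$ as a dg-scheme concentrated in degree zero. The induced map $\bX\to\bS$ is affine on underlying schemes, because it is a graph and $Y^0$ has affine diagonal. So $\bX=\Spec_\bS\A$ for some $\A$. By Lemma~\ref{lm:Tate}, we obtain
\[\bX\to\Spec_\bS\C\to\bS\to\bY,\]
where the first map is a quasi-isomorphism and the other two are flat.
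\end{proof}

\subsection{Rectification}

\begin{prop}\label{prop:rect}
Let $\bS\in\dgSch$. Every affine morphism of derived schemes $X\to\Theta\bS$ is equivalent over $\Theta\bS$ to $\Theta\Spec_\bS\A$ for some $\bS$-algebra $\A$.
\end{prop}

\begin{proof}
Let $\pi:X\to S^0$ be the induced affine morphism. We must represent $\pi_*\OO_X$, as a commutative algebra under $\OO_\bS$ in $\D(S^0)$, by an $\bS$-algebra.

Choose an affine open cover $S_1,\dots,S_n$ of $S^0$. For nonempty $I\subset\{1,\dots,n\}$, the intersection $S_I$ is affine, and so is its inclusion $j_I$. The dg-algebras $R_I=\OO_\bS(S_I)$ form a strict diagram. The algebras $A_I=R\Gamma(S_I,\pi_*\OO_X)$ form a diagram of $\mathbb E_\infty$-algebras under $R_\bullet$.

Commutative dg-$k$-algebras form a left proper combinatorial model category presenting $\mathbb E_\infty$-$k$-algebras \cite[\S7.1.4]{HA}. The corresponding statement for diagrams follows \cite[Proposition 1.3.4.25]{HA}. By left properness, strict diagrams under $R_\bullet$ present the $\infty$-category of diagrams under $R_\bullet$. So we may assume that $A_\bullet$ and $R_\bullet\to A_\bullet$ are strict. Then $\A_I=j_{I*}\widetilde{A_I}$ is a strict diagram of commutative dg-$\OO_\bS$-algebras with quasi-coherent terms. By Zariski descent, its homotopy limit is $\pi_*\OO_X$.

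We compute this limit by the Thom--Sullivan construction; compare \cite{BG}. Let $\Omega_I$ be the dg-algebra of polynomial forms on the simplex with vertex set $I$. For a possibly empty subset $J\subset\{1,\dots,n\}$, let
\[\A'_J\subset\prod_{I\neq\emptyset}\Omega_I\otimes_k\A_{I\cup J}\]
consist of the families $(a_I)$ such that, for $I\subset I'$, the elements $a_I$ and $a_{I'}$ have the same image in $\Omega_I\otimes\A_{I'\cup J}$. This is a commutative dg-$\OO_\bS$-algebra. Its terms are quasi-coherent, since the limit is finite. Integration of forms gives a natural quasi-isomorphism from it to the \v Cech complex of $I\mapsto\A_{I\cup J}$.

For nonempty $J$ we have strict algebra maps, natural in $J$,
\[\A'_\emptyset\longrightarrow\A'_J\longleftarrow\A_J .\]
The second is a quasi-isomorphism, because the cube $I\mapsto\A_{I\cup J}$ is constant in the directions belonging to $J$. The first is a quasi-isomorphism over $S_J$, because each $\A_I\to\A_{I\cup J}$ is. We obtain a map of algebras under $\OO_\bS$
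\[\A'_\emptyset\to\mathrm{holim}_{J\neq\emptyset}\,\A'_J\simeq\pi_*\OO_X\]
which is an equivalence over each $S_i$, and hence an equivalence.

Finally, $\pi_*\OO_X$ is connective, so the truncation $\A=\tau_{\geq0}\A'_\emptyset$ is a quasi-isomorphic subalgebra. It contains the image of $\OO_\bS$. Its terms are quasi-coherent because the differential is $\OO_{S^0}$-linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The $\infty$-category $\dSch$ has finite limits. By Proposition~\ref{prop:cfo}, only the second condition of Theorem~\ref{thm:cis} remains to be checked.

Let $\bY\in\dgSch$ and let $f:X\to\Theta\bY$ be a morphism in $\dSch$. By Theorem~\ref{thmB}, there is an affine morphism $h:X\to T$ to a classical semi-separated scheme of finite type. Put $\bS=T\times\bY$. The morphism
\[(h,f):X\to T\times\Theta\bY\simeq\Theta\bS\]
is affine, being the composite of the graph of $f$ and a base change of $h$. By Proposition~\ref{prop:rect}, it comes from some $\Spec_\bS\A\to\bS$. The composite $\Spec_\bS\A\to\bS\to\bY$ is then an object of $\dgSch_{/\bY}$ whose image is equivalent to $f$. This proves the equivalence.

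If $X$ is almost of finite type, choose $X\to T$ to be a closed immersion. Proposition~\ref{prop:rect}, with $\bS=T$, presents $X$ by a $T$-algebra satisfying the hypotheses of the second part of Lemma~\ref{lm:Tate}. That lemma gives the required model.
\end{proof}

Quasi-compactness was used to bound the number of thickenings, and our argument says nothing in its absence.

\begin{ques}
Is there a separated derived scheme over $k$, necessarily not quasi-compact, which does not come from a dg-scheme?
\end{ques}

\end{document}
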